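\documentclass[preprint,amsmath,amssymb,aps,pre,showkeys]{revtex4-2}

\begin{document}

\title{Condensate fraction of a homogeneous dilute Bose gas at nonzero temperature: the complete second order in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the condensate fraction of a homogeneous dilute Bose gas to two loops, one order beyond Bogoliubov theory, at any temperature below the critical region. The calculation includes the sunset diagram, which approximations of Hartree-Fock type omit. We show that its contribution to the density comes from collinear momenta only, where it factorizes. The non-condensate density is then $\tilde n+\tilde m^2/(2n_{\rm BEC})+4\pi a_s^3n_{\rm BEC}^2$, with $\tilde n$ and $\tilde m$ the normal and anomalous Bogoliubov densities. This formula gives the first interaction correction to every coefficient of the low-temperature series, as well as the term linear in the scattering length at temperatures comparable to the critical one. The $T^2$ coefficient agrees with a known exact law, and the $T^4$ coefficient is confirmed by an independent calculation.
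\end{abstract}

\keywords{Bose gas, condensate fraction, thermal depletion, two-loop effective potential, anomalous density}

\maketitle

\section{Introduction}\label{sec1}

In a Bose-Einstein condensate (BEC) a finite fraction of the atoms occupies one single-particle state. Interactions and thermal motion both affect this fraction, and box traps have made it measurable in a homogeneous gas \cite{Lopes}. For atoms of mass $m$, density $n$ and scattering length $a_s>0$, we use the variables
\begin{equation}
y=\sqrt{\frac{na_s^3}{\pi}},\qquad x=\frac{\pi k_BT}{gn},\qquad g=\frac{4\pi\hbar^2a_s}{m}.
\end{equation}
Bogoliubov theory is of first order in $y$. At low temperature it gives \cite{Bogoliubov,Andersen}
\begin{equation}
\frac{n_{\rm BEC}}{n}=1-\frac83y-\frac23yx^2+\frac1{30}yx^4+\cdots.\label{bog}
\end{equation}
For hard spheres, recent preprints prove the term $8y/3$ and the existence of the condensate at small positive temperature \cite{OpenAI}.

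Beyond first order, the leading thermal term is known exactly. Ferrell {\it et al.} \cite{Ferrell} and Kehr \cite{Kehr} showed that
\begin{equation}
\frac{n_{\rm BEC}(T)}{n_{\rm BEC}(0)}=1-\frac{m(k_BT)^2}{12\hbar^3nc}+\cdots,\label{kehr}
\end{equation}
where $c$ is the true speed of sound. Thu and Thanh \cite{Thu} studied the $T^2$ and $T^4$ terms with the Cornwall-Jackiw-Tomboulis effective action, in the improved Hartree-Fock (IHF) approximation of Ref.~\cite{Ivanov}. In the present variables their result reads
\begin{equation}
\frac{n_{\rm BEC}}{n}\approx1-\frac83y-\frac{32}{9}y^2x^2-\frac{256}{9}y^3x^4.\label{thu}
\end{equation}
Other gapless schemes are the Popov approximation \cite{Shi} and the Hartree-Fock-Bogoliubov theory of Yukalov and Kleinert \cite{YK}. The three schemes disagree at order $y^2$. None is controlled at that order, because each leaves out the sunset diagram built from two cubic vertices.

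The systematic finite-temperature theory of Capogrosso-Sansone {\it et al.} \cite{Capogrosso} retains the first order and estimates the size of what follows. Heinrich, Wowchik and Berges \cite{Berges} go beyond Gaussian approximations numerically, using an expansion in the inverse number of field components evaluated for one component. Two-loop results exist for the ground-state energy \cite{BN} and for the order parameter of the classical $O(N)$ model \cite{Dohm}. To our knowledge, the second-order depletion of the quantum gas has not been obtained at general temperature.

The aim of this paper is to obtain it. We find that the non-condensate density $n_{\rm ex}=n-n_{\rm BEC}$ is, through two loops,
\begin{equation}
n_{\rm ex}=\tilde n+\frac{\tilde m^2}{2n_{\rm BEC}}+4\pi a_s^3n_{\rm BEC}^2.\label{main}
\end{equation}
Here $\tilde n$ and $\tilde m$ are the normal and anomalous densities of Bogoliubov theory, evaluated at temperature $T$ and condensate density $n_{\rm BEC}$. No expansion in $k_BT/gn$ is made. The last term comes out of the same calculation, but our subject is the dependence on temperature. The derivation is perturbative, and our statements about higher loops are power-counting estimates rather than rigorous bounds.

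Section \ref{sec2} derives Eq.~(\ref{main}). Section \ref{sec3} extracts the condensate fraction at low and high temperature and compares it with the approaches above. Section \ref{sec4} concludes, and the Appendix checks the $T^4$ term by a different method.

\section{The equations of state in the two-loop approximation}\label{sec2}

\subsection{Effective potential and gap equation}

We set $\hbar=m=k_B=1$, take $T>0$, and start from the Euclidean Lagrangian density
\begin{equation}
{\cal L}=\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2}-\mu\Big)\psi+\frac g2|\psi|^4-j(\psi+\psi^*).
\end{equation}
Ultraviolet divergences are treated by dimensional regularization, in which $g=4\pi a_s$ needs no counterterm in three dimensions \cite{BN,Andersen}. As in Ref.~\cite{Capogrosso}, the source $j>0$ regulates the infrared and is removed at the end.

We write $\psi=\psi_0+(\psi_1+i\psi_2)/\sqrt2$, with $n_{\rm BEC}=\psi_0^2$. The interaction of the fluctuations is
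\begin{equation}
{\cal L}_{\rm int}=\frac{g\psi_0}{\sqrt2}\psi_1(\psi_1^2+\psi_2^2)+\frac g8(\psi_1^2+\psi_2^2)^2.\label{lint}
\end{equation}
In this Section the unit of energy is $\Delta=g\psi_0^2$. With $\delta=\Delta-\mu$ we define
\begin{equation}
e_k=\frac{k^2}{2}+\delta,\quad E_k=\sqrt{e_k(e_k+2)},\quad S_k=\frac{e_k}{E_k},\quad c_k=\coth\frac{E_k}{2T},\quad W_k=\frac{c_k}{E_k}.
\end{equation}
The quadratic Hamiltonian is diagonalized by $\psi_{1,\bf k}=\sqrt{S_k/2}\,(b_{\bf k}+b_{-\bf k}^\dagger)$ and $\psi_{2,\bf k}=(b_{\bf k}-b_{-\bf k}^\dagger)/(i\sqrt{2S_k})$. Writing $\int_{\bf k}=\int d^3k/(2\pi)^3$, we have
\begin{equation}
P_{11}=\langle\psi_1^2\rangle=\frac12\int_{\bf k}e_kW_k,\qquad
P_{22}=\langle\psi_2^2\rangle=\frac12\int_{\bf k}(e_k+2)W_k.
\end{equation}
The Bogoliubov densities are $\tilde n=(P_{11}+P_{22})/2$ and $\tilde m=(P_{11}-P_{22})/2$, taken at $\delta=0$.

Through two loops, the one-particle-irreducible effective potential is
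\begin{eqnarray}
V&=&-\mu\psi_0^2+\frac g2\psi_0^4+\int_{\bf k}\Big[\frac{E_k}{2}+T\ln(1-e^{-E_k/T})\Big]\nonumber\\
&&+\frac g8\big(3P_{11}^2+3P_{22}^2+2P_{11}P_{22}\big)+V_s.\label{V}
\end{eqnarray}
The sunset $V_s$ is the second-order free energy of the cubic term in Eq.~(\ref{lint}). That term creates three quasiparticles of momenta ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$ with amplitude
\begin{equation*}
\frac{g\psi_0}{2}\,\frac{3S_1S_2S_3-S_1-S_2-S_3}{\sqrt{S_1S_2S_3}}.
\end{equation*}
Annihilating a quasiparticle instead reverses the sign of its $S_i$ in the numerator, up to an overall sign. We therefore introduce $\sigma_i=\pm1$ and put $(\hat S_i,\hat E_i,\hat c_i)=\sigma_i(S_i,E_i,c_i)$. The statistical weight of a process minus that of its reverse is $\sigma_1\sigma_2\sigma_3(1+\sum_{i<j}\hat c_i\hat c_j)/4$. Including the factors $1/2$ from second order and $1/3!$ from permutations gives
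\begin{eqnarray}
V_s&=&\int_{{\bf k}_1}\int_{{\bf k}_2}J,\qquad
J=-\frac{g}{192}\sum_{\sigma}R_\sigma\Big(1+\sum_{i<j}\hat c_i\hat c_j\Big),\label{J}\\
R_\sigma&=&\frac{(3\hat S_1\hat S_2\hat S_3-\hat S_1-\hat S_2-\hat S_3)^2}{\hat S_1\hat S_2\hat S_3(\hat E_1+\hat E_2+\hat E_3)}.
\end{eqnarray}
The bracket in Eq.~(\ref{J}) equals $\sinh(\sum_i\hat E_i/2T)/\prod_i\sinh(\hat E_i/2T)$. Hence $J$ has no pole at the Beliaev and Landau resonances.

The density is $n=-\partial V/\partial\mu$ at fixed $\psi_0$, so $n_{\rm ex}$ is the $\delta$ derivative of the loop terms in Eq.~(\ref{V}). We denote this derivative by a prime. The three-body counterterm, proportional to $\psi_0^6$, does not contribute to it. The gap equation $\partial V/\partial\psi_0=2j$ is needed only to one loop:
\begin{equation}
\delta=\frac{j}{\psi_0}-\frac g2(3P_{11}+P_{22}).
\end{equation}
We insert this in the one-loop density $(P_{11}+P_{22})/2$ and expand. The resulting term $-\frac g4(3P_{11}+P_{22})(P_{11}'+P_{22}')$ combines with the derivative of the double bubble to give
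\begin{equation}
n_{\rm ex}=\frac{P_{11}+P_{22}}{2}+n^{(2)},\qquad
n^{(2)}=\frac g2(P_{22}-P_{11})P_{22}'+V_s'.\label{n2}
\end{equation}
From now on $\delta$ stands for $j/\psi_0>0$. The first term of $n_{\rm ex}$ tends to $\tilde n$ as $\delta\to0$. The two parts of $n^{(2)}$ diverge separately in this limit.

\subsection{Reduction to collinear momenta}

The integrand $J$ depends on the momenta and on $\delta$ only through the combinations $k_i^2+2\delta$. This allows a shift of dimension of the kind used for relativistic Feynman integrals \cite{Tarasov}.

At fixed Matsubara frequencies, each propagator is a Laplace transform in $k^2+2\delta$. It is therefore enough to consider $J=\exp[-\sum_i\beta_i(k_i^2+2\delta)]$. Its two-loop integral in $d$ dimensions is
\begin{equation*}
\int^{(d)}J=(4\pi)^{-d}U^{-d/2}e^{-2\delta\sum_i\beta_i},\qquad U=\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1.
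\end{equation*}
The $\delta$ derivative multiplies this by $-2\sum_i\beta_i$. Inserting the factor
\begin{equation*}
s=\tfrac12(k_1^2+k_2^2+k_3^2)
\end{equation*}
acts on the power of $U$ as $-\frac12\sum_i\partial/\partial\beta_i$, and $\sum_i\partial U/\partial\beta_i=2\sum_i\beta_i$. It follows that
\begin{equation}
\frac{\partial}{\partial\delta}\int^{(d)}J=-\frac{1}{4\pi^2(d-2)}\int^{(d-2)}sJ.\label{shift}
\end{equation}
For $d=3$ the right-hand side is an integral over momenta on a line.

To take the limit $d\to3$ we need the behavior at large momenta. There $S_k=1+O(k^{-2})$, $\sum_iE_i=s+O(1)$, and $c_k-1$ is exponentially small. For $k_2\to\infty$ at fixed $k_1$, Eq.~(\ref{J}) then gives
\begin{equation*}
sJ\to-\frac g6\chi(k_1),\qquad \chi(k)=2(e_k+1)W_k-2=O(k^{-4}).
\end{equation*}
We add $\frac g6\sum_i\chi(k_i)$ to $sJ$. This changes nothing in dimensional regularization, since each added term is independent of one loop momentum. By the same expansions, the sum is $O[(1+k_1^2)^{-1}(1+k_2^2)^{-1}]$ when $k_1$ is the smallest momentum. It is absolutely integrable near $d-2=1$, and therefore
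\begin{equation}
V_s'=-\frac1{4\pi^2}\int\frac{dk_1dk_2}{(2\pi)^2}\Big[sJ+\frac g6\sum_i\chi(k_i)\Big],\qquad k_3=-k_1-k_2,\label{line}
\end{equation}
where the $k_i$ are now real numbers of either sign.

The one-loop factors in Eq.~(\ref{n2}) can also be written on the line, after an integration by parts in the case of $P_{22}'$. With $A_0=\int\frac{dk}{2\pi}W_k$ and $A_2=\int\frac{dk}{2\pi}(k^2W_k-2)$,
\begin{equation}
P_{22}-P_{11}=\frac{A_2}{2\pi},\qquad P_{22}'=-\frac{A_2+(4+2\delta)A_0}{8\pi}.\label{A}
\end{equation}

\subsection{Factorization of the sunset}

We now evaluate $J$ on the line at $\delta=0$. Put $u=\hat S_1+\hat S_2$, $v=3\hat S_1\hat S_2-1$ and $\Omega=\hat E_1+\hat E_2$. Using $E_3S_3=e_3$ and $E_3/S_3=e_3+2$, we find
\begin{equation}
\sum_{\sigma_3}R_\sigma=\frac{2\,[v^2e_3+u^2(e_3+2)+2uv\Omega]}{\hat S_1\hat S_2\,(E_3^2-\Omega^2)}.\label{sum3}
\end{equation}
For $i=1,2$ we parametrize
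\begin{equation*}
k_i=2\sinh\phi_i,\qquad \hat E_i=\sinh2\phi_i,\qquad \hat S_i=\tanh\phi_i.
\end{equation*}
The substitution $\phi_i\to i\pi-\phi_i$ reverses $\sigma_i$ at fixed $k_i$, so both signs are covered. In terms of $X=\cosh(\phi_1+\phi_2)$, $Y=\cosh(\phi_1-\phi_2)$ and $Z=\sinh(\phi_1+\phi_2)$,
\begin{eqnarray}
&&e_3=2(X-1)(Y+1),\qquad \Omega=2YZ,\nonumber\\
&&u=\frac{2Z}{X+Y},\qquad v=\frac{2(X-2Y)}{X+Y},\qquad \hat S_1\hat S_2=\frac{X-Y}{X+Y}.
\end{eqnarray}
Substituting these and using $Z^2=X^2-1$ gives
\begin{eqnarray}
E_3^2-\Omega^2&=&4(X-1)(X-Y)(2Y+1),\\
v^2e_3+u^2(e_3+2)+2uv\Omega&=&\frac{8(X-1)(X-Y)(2Y+1)(2X-2Y+1)}{(X+Y)^2}.
\end{eqnarray}
The energy denominator thus cancels completely. Since $2(X-Y)=k_1k_2$ and $X^2-Y^2=\hat E_1\hat E_2$, Eq.~(\ref{sum3}) becomes
\begin{equation}
\sum_{\sigma_3}R_\sigma=\frac{4(1+k_1k_2)}{\hat E_1\hat E_2}.
\end{equation}
Hence $\sum_\sigma R_\sigma=0$ and $\sum_\sigma\sigma_1\sigma_2R_\sigma=16(1+k_1k_2)/(E_1E_2)$. The other two pairs follow by symmetry, and
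\begin{equation}
J\big|_{\delta=0}=-\frac g{12}\sum_{i<j}(1+k_ik_j)W_iW_j.\label{factor}
\end{equation}
The cancellation presumably reflects the integrability of the one-dimensional Bose gas \cite{LL}, although we have used only algebra.

\subsection{Evaluation and removal of the source}

The integral (\ref{line}) must be done before the limit $\delta\to0$. For $\delta>0$ we therefore introduce the comparison function
\begin{equation}
\bar J=-\frac g{12}\sum_{i<j}(\nu+k_ik_j)W_iW_j,\qquad \nu=1+\delta.
\end{equation}
It equals $J$ at $\delta=0$, and the choice of $\nu$ gives it the same ultraviolet subtraction $\chi$. We first integrate $\bar J$ exactly and then show that $J-\bar J$ does not contribute in the limit.

With $\bar J$ in place of $J$, Eq.~(\ref{line}) becomes $\bar V_s'=gK/(48\pi^2)$, where
\begin{equation}
K=\int\frac{dk_1dk_2}{(2\pi)^2}\Big[s\sum_{i<j}(\nu+k_ik_j)W_iW_j-2\sum_i\chi(k_i)\Big].
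\end{equation}
Split $W=w+r$ with $w=2/(k^2+2\nu)$. Then $r=O(k^{-6})$ and $\chi=(k^2+2\nu)r$. The moments, defined like $A_0$ and $A_2$, are
\begin{equation*}
w^{(0)}=(2\nu)^{-1/2},\qquad w^{(2)}=-(2\nu)^{1/2},\qquad r^{(l)}=\int\frac{dk}{2\pi}k^lr.
\end{equation*}
We use $s=k_1^2+k_1k_2+k_2^2$ and sort $K$ into three absolutely convergent parts.

(i) The terms quadratic in $r$ factorize directly and give $3[2\nu r^{(0)}r^{(2)}+(r^{(2)})^2]$.

(ii) The terms linear in $r$ are three times the integral of
\begin{equation*}
r(k_1)\big\{s(\nu+k_1k_2)w(k_2)+s(\nu+k_1k_3)w(k_3)-2(k_1^2+2\nu)\big\}.
\end{equation*}
At fixed $k_1$, the first term in braces has the polynomial part $2k_1k_2+2(\nu+k_1^2)$. The second has the same with $k_3$ in place of $k_2$. Their sum cancels the third term. Integrating the remainders gives $6[\nu r^{(2)}w^{(0)}+\nu r^{(0)}w^{(2)}+r^{(2)}w^{(2)}]$.

(iii) The terms free of $r$ combine, by $\sum_ik_i=0$, into $24\nu^2s/\prod_i(k_i^2+2\nu)$. Fourier transformation shows that the integral of $s/\prod_i(k_i^2+2\nu)$ is $1/(8\nu)$. These terms give $3\nu$.

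Because $A_l=w^{(l)}+r^{(l)}$ and $2\nu w^{(0)}w^{(2)}+(w^{(2)})^2=0$, the three parts add up to
\begin{equation}
\bar V_s'=\frac{g}{16\pi^2}\big(2\nu A_0A_2+A_2^2+\nu\big).\label{Vbar}
\end{equation}

It remains to show that $V_s'-\bar V_s'\to0$. In the Matsubara representation, the only propagator that becomes singular as $\delta\to0$ is the zero-frequency one of $\psi_2$, proportional to $1/(k^2+2\delta)$. We separate the static part, in which all frequencies vanish. For $\bar J$ this means replacing $W$ by $2T/E^2$. The static parts of $J$ and $\bar J$ agree at $\delta=0$, since they are the $T^2$ terms of the two sides of Eq.~(\ref{factor}) at large $T$.

Outside the static part, at most one line has zero frequency. The non-static part of $J-\bar J$ therefore has the form
\begin{equation*}
z_0+\sum_{i=1}^3\frac{z_i}{k_i^2+2\delta},
\end{equation*}
with all $z$'s smooth in the momenta and in $\delta\ge0$. This expression vanishes identically at $\delta=0$, so each $z_i|_{\delta=0}$ with $i\ge1$ is divisible by $k_i^2$. The expression is consequently $O(\delta)[1+\sum_i(k_i^2+2\delta)^{-1}]$. Large momenta are controlled by the bound preceding Eq.~(\ref{line}), because the subtraction $\chi$ is common to $J$ and $\bar J$. The non-static contribution to $V_s'-\bar V_s'$ is thus $O(\sqrt\delta)$.

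The static parts can be integrated in closed form. The static propagators are $2T/(k^2+q_1^2)$ and $2T/(k^2+q_2^2)$, with $q_1^2=4+2\delta$ and $q_2^2=2\delta$. In position space they give
\begin{equation*}
V_s^{\rm st}=\frac{gT^2}{4\pi^2}\big[3\ln q_1+\ln(q_1+2q_2)\big]
\end{equation*}
up to a $\delta$-independent constant. For $\bar J$, the static integral factorizes as in (i), with $A_2^{\rm st}=4T/(q_1+q_2)$ and $A_0^{\rm st}=A_2^{\rm st}/(q_1q_2)$. Therefore
\begin{eqnarray}
(V_s^{\rm st})'&=&\frac{gT^2}{4\pi^2}\Big[\frac3{q_1^2}+\frac{2q_1+q_2}{q_1q_2(q_1+2q_2)}\Big],\nonumber\\
(\bar V_s^{\rm st})'&=&\frac{gT^2}{\pi^2}\,\frac{2\nu+q_1q_2}{q_1q_2(q_1+q_2)^2}.
\end{eqnarray}
Both equal $gT^2/(4\pi^2q_2)+O(q_2)$, with no constant term. This establishes $V_s'=\bar V_s'+O(\sqrt\delta)$.

Combining Eqs.~(\ref{n2}), (\ref{A}) and (\ref{Vbar}), we obtain
\begin{equation}
n^{(2)}=\frac{g}{32\pi^2}\big(A_2^2+2\delta A_0A_2+2\nu\big)+O(\sqrt\delta).
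\end{equation}
The infrared divergences have cancelled, since $\delta A_0=O(\sqrt\delta)$ and $A_2\to-4\pi\tilde m$. Removing the source and restoring $\Delta=gn_{\rm BEC}$ leaves
\begin{equation}
n^{(2)}=\frac{g\tilde m^2}{2\Delta}+\frac{g\Delta^2}{16\pi^2},
\end{equation}
which is Eq.~(\ref{main}).

\section{The condensate fraction at nonzero temperature}\label{sec3}

\subsection{General result}

We return to ordinary units and put $t=k_BT/\Delta$. Using the quasiparticle energy as integration variable,
\begin{equation}
\tilde n=\frac{(m\Delta)^{3/2}}{3\pi^2\hbar^3}f(t),\qquad \tilde m=\frac{(m\Delta)^{3/2}}{\pi^2\hbar^3}h(t),
\end{equation}
where
\begin{equation}
f(t)=1+\frac32\int_0^\infty\frac{k(E)\,dE}{e^{E/t}-1},\qquad
h(t)=1-\frac12\int_0^\infty\frac{k(E)\,dE}{\sqrt{1+E^2}\,(e^{E/t}-1)},\label{fh}
\end{equation}
and $k(E)=(2\sqrt{1+E^2}-2)^{1/2}$. At fixed physical energy $E$, the momentum $(2\sqrt{\Delta^2+E^2}-2\Delta)^{1/2}$ has the logarithmic $\Delta$ derivative $-1/(2\sqrt{\Delta^2+E^2})$. This gives the identity
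\begin{equation}
\frac{\partial\tilde n}{\partial\Delta}=\frac{\tilde m}{2\Delta},\qquad\mbox{that is,}\qquad h=f-\frac23t\frac{df}{dt}.\label{ident}
\end{equation}

Equations (\ref{main}) and (\ref{fh}) determine $n_{\rm BEC}(n,T)$ wherever the loop parameter $(n_{\rm BEC}a_s^3)^{1/2}\max(1,t)$ is small. This condition excludes only the critical region. When the depletion is small, we may eliminate $n_{\rm BEC}$ from the right-hand side of Eq.~(\ref{main}) by means of Eq.~(\ref{ident}). The result is
\begin{equation}
\frac{n_{\rm BEC}}{n}=1-\frac83yf-y^2\Big[\frac{32}{3}h(3h-f)+4\pi^2\Big],\label{frac}
\end{equation}
with $f$ and $h$ taken at $t=k_BT/gn$. For $t\lesssim1$ the omitted terms are of order $y^3\ln y$ and $y^3$. The effective range of the potential first enters at order $y^3$ \cite{BHH}.

\subsection{Low temperature}

Expanding $k(E)=2\,{\rm Im}\sqrt{1+iE}$ in Eq.~(\ref{fh}) gives the asymptotic series
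\begin{equation}
f\sim1+3\sum_{l\ge0}(-1)^l\binom{1/2}{2l+1}(2l+1)!\,\zeta(2l+2)\,t^{2l+2}.
\end{equation}
With Eqs.~(\ref{ident}) and (\ref{frac}), this fixes the order $y^2$ of every coefficient of the low-temperature expansion. Only even powers of $T$ occur at this order, and there are no logarithms. The first terms are
\begin{equation*}
f=1+\frac{x^2}{4}-\frac{x^4}{80}+\frac{x^6}{96}+\cdots,\qquad h=1-\frac{x^2}{12}+\frac{x^4}{48}-\frac{x^6}{32}+\cdots,
\end{equation*}
and they lead to
\begin{eqnarray}
\frac{n_{\rm BEC}(T)-n_{\rm BEC}(0)}{n}&=&-\frac{2y}{3}\Big(1-\frac{32}{3}y\Big)x^2+\frac{y}{30}\Big(1-\frac{152}{3}y\Big)x^4\nonumber\\
&&-\frac{y}{36}\Big(1-\frac{352}{5}y\Big)x^6+O(x^8).\label{low}
\end{eqnarray}

The first term can be tested against the exact law (\ref{kehr}). Beliaev's speed of sound is $c=\sqrt{gn/m}\,(1+8y)$ \cite{Beliaev}, and $n_{\rm BEC}(0)=n(1-8y/3)$. Equation (\ref{kehr}) then requires the factor $(1-8y/3)(1-8y)\simeq1-32y/3$, as found. The second term is rederived in the Appendix.

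\subsection{Temperatures comparable to the critical one}

For $t\gg1$ we use the Mellin transform $\Gamma(p)\zeta(p)$ of the Bose function. The expansion $k(E)=\sqrt{2E}\,[1-1/(2E)+\cdots]$ produces poles at $p=3/2$ and $p=1/2$. The poles at $p=1$ and $p=0$ involve the finite parts of $\int k\,dE/E$ and $\int k\,dE$, which are $-\pi$ and $4/3$. Hence
\begin{equation}
f=\frac32\Big\{\sqrt{\frac\pi2}\big[\zeta(\tfrac32)t^{3/2}-\zeta(\tfrac12)t^{1/2}\big]-\pi t\Big\}+O(t^{-1/2}),\qquad h=-\frac{\pi t}{2}+O(t^{1/2}).
\end{equation}
Let $\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$, $\epsilon=a_s/\lambda_T$, $N=n_{\rm BEC}\lambda_T^3$ and $D=n\lambda_T^3-\zeta(3/2)$. Equation (\ref{main}) becomes
\begin{equation}
D=N-\sqrt{4\pi\epsilon N}-2\zeta(\tfrac12)\epsilon N+2\pi\epsilon+O(\epsilon^{3/2}),
\end{equation}
where $2\pi\epsilon$ is the two-loop term. Solving for $N$ at fixed $D>0$ gives
\begin{equation}
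n_{\rm BEC}\lambda_T^3=D+\sqrt{4\pi\epsilon D}+2\zeta(\tfrac12)\,\epsilon D+O(\epsilon^{3/2}).\label{high}
\end{equation}
This is the condensate density through first order in $a_s$ at any fixed ratio $0<T/T_c<1$.

\subsection{Comparison with other approaches and with experiment}

The three gapless schemes of Section \ref{sec1} all set $n_{\rm ex}=\tilde n$, with $\Delta$ replaced by $g(n_{\rm BEC}+\eta\tilde m)$. The Popov approximation has $\eta=0$. The theory of Yukalov and Kleinert has $\eta=1$; see Eqs.~(34), (66) and (67) of Ref.~\cite{YK}. Subtracting the gap equation of Ref.~\cite{Thu} from its Schwinger-Dyson equation gives the effective mass $2g\psi_0^2+g(P_{22}-P_{11})$, so the IHF approximation has $\eta=-1$.

By Eq.~(\ref{ident}), each scheme yields to second order
\begin{equation}
n_{\rm ex}=\tilde n+\eta\,\frac{\tilde m^2}{2n_{\rm BEC}}.
\end{equation}
In Eq.~(\ref{low}), the numbers $32/3$ and $152/3$ are then replaced by $8\eta+8/3$ and $140\eta/3+4$. Equation (\ref{high}) acquires the extra term $2\pi(1-\eta)\epsilon$. Comparison with Eq.~(\ref{main}) has three consequences.

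First, the Popov approximation overestimates the condensate at every temperature in the range considered, because the second-order terms of Eq.~(\ref{main}) are positive.

Second, the IHF approximation has the wrong sign for the term in $\tilde m^2$. Its $T^2$ contribution to the condensate fraction is $-(\frac23y+\frac{32}{9}y^2)x^2$. Equation (\ref{thu}) contains only the second of these two terms, and the correct value of that term is $+\frac{64}{9}y^2x^2$.

Third, the theory of Yukalov and Kleinert turns out to have the correct temperature dependence at second order, and misses only the last term of Eq.~(\ref{main}). This could not have been inferred from that theory itself. It discards the cubic Hamiltonian, and its speed of sound has the correction $8y/3$ instead of Beliaev's $8y$.

The corrections are sizable at the parameters of the $^{39}$K experiment \cite{Lopes}. For $n=3.5\times10^{11}$ cm$^{-3}$ and $a_s=3000$ Bohr radii, $y\approx0.021$. The $T^2$ coefficient is then reduced by about $22\%$, and the correction to the $T^4$ coefficient is as large as its Bogoliubov value. Moreover $gn/k_B\approx8.7$ nK, so the temperature $3.5$ nK used in Ref.~\cite{Thu} corresponds to $x\approx1.3$. A truncated power series in $T$ is not reliable there, and Eq.~(\ref{frac}) should be used instead. We do not attempt a fit, which would also require a model of the walls and of the Bragg detection.

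\section{Conclusion and outlook}\label{sec4}

We have evaluated all two-loop contributions to the depletion of the homogeneous dilute Bose gas, at arbitrary temperature outside the critical region. The main results are as follows.

- The sunset contribution reduces to collinear momenta and factorizes. The whole second-order temperature dependence is contained in the square of the anomalous density, Eq.~(\ref{main}).

- Every coefficient of the low-temperature series is obtained one order beyond Bogoliubov theory. Equation (\ref{low}) lists those of $T^2$, $T^4$ and $T^6$.

- At a fixed fraction of the critical temperature, the condensate density is given through order $a_s$ by Eq.~(\ref{high}).

The finite size of the trap has not been treated. A boundary destroys the continuous translation invariance used in Eq.~(\ref{shift}), so the combined effect of size and temperature at this order remains open.

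\appendix

\section{Independent calculation of the $T^4$ term}

This check uses density and phase variables, and neither the source $j$ nor the reduction (\ref{shift}). We set $\hbar=m=k_B=gn=1$ and $\kappa=1/(\pi^2n)=8y$.

At low temperature only phonons are excited. In their effective theory \cite{Son}, $\psi=\Phi(n+\delta n)e^{i\vartheta}$, where $\Phi^2(n)$ is the ground-state condensate density. The first gradient correction to this operator, proportional to $i\nabla^2\vartheta$, is absorbed in $\vartheta$. Thermal fluctuations scale as $\vartheta\sim T$ and $\delta n\sim T^2$. Each cubic vertex costs a factor $T^2$, and time reversal removes the odd cumulants of $\vartheta$. Through order $T^4$ the phonons are therefore free.

Write the pole of the $\vartheta$ propagator as $c^2(1+zk^2)/[n(\omega_k^2-\omega^2)]$, with $\omega_k=ck(1+\gamma k^2)$. The Bose integrals give
\begin{eqnarray}
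\ln\frac{n_{\rm BEC}(T)}{n_{\rm BEC}(0)}&=&-\langle\vartheta^2\rangle_T+\frac1\Phi\frac{d^2\Phi}{dn^2}\langle\delta n^2\rangle_T\nonumber\\
&=&-\frac{T^2}{12nc}+\frac{\pi^2T^4}{30nc^5}\Big[\frac{n^2}{\Phi}\frac{d^2\Phi}{dn^2}-c^2(z-5\gamma)\Big].\label{eft}
\end{eqnarray}
Only ground-state quantities appear on the right, and we need them to one loop.

With $\psi=\sqrt{n(1+\rho)}\,e^{i\theta}$, the energy density divided by $n$ is
\begin{equation*}
\frac{(1+\rho)(\nabla\theta)^2}{2}+\frac{(\nabla\rho)^2}{8(1+\rho)}+\frac{\rho^2}{2}.
\end{equation*}
Let $H_3$ be its cubic part. The operators $\delta H_3/\delta\rho$, $\delta H_3/\delta\theta$ and $\rho\theta$ create a pair of momenta ${\bf p}+{\bf q}={\bf k}$ with amplitudes $A$, $iB$ and $iC$, where
\begin{equation*}
A=\frac{{\bf p}\cdot{\bf q}\,(1+S_pS_q)-k^2S_pS_q}{4\sqrt{S_pS_q}},\quad
B=\frac{{\bf k}\cdot({\bf q}S_p+{\bf p}S_q)}{2\sqrt{S_pS_q}},\quad
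C=\frac{S_p+S_q}{2\sqrt{S_pS_q}}.
\end{equation*}
Put ${\bf l}=({\bf p}-{\bf q})/2$ and $u=1-S_l^2$, and let $\xi$ be the cosine of the angle between ${\bf l}$ and ${\bf k}$. To the required order, $B=k^2(1-u\xi^2)/2$, $C=1$, and
\begin{eqnarray*}
A&=&-\frac{E_l}{2}\Big\{2-u+\frac{k^2}{8l^2}\big[4-6u-u^2+2u^2(2-u)\xi^2\big]\Big\},\\
\Omega&=&E_p+E_q=2E_l\Big[1+\frac{k^2}{8l^2}(2-u-u^2\xi^2)\Big].
\end{eqnarray*}
Define $[FG]_i=n^{-1}\int_{\bf l}FG\,\Omega^i/(\Omega^2-\omega^2)$. After expansion in $k$ and $\omega$, every integral reduces to $n^{-1}\int_{\bf l}u^i/S_l=4\kappa/(2i-3)$. The entries of the inverse propagator are
\begin{eqnarray*}
K_{\rho\rho}&=&1+\frac{k^2}{4}+\int_{\bf l}\frac{(k^2+l^2)S_l}{4n}-[AA]_1=1+\frac{k^2}{4}+\kappa\Big(2-\frac{17k^2}{144}+\frac{23\omega^2}{48}\Big),\\
K_{\theta\theta}&=&k^2-[BB]_1=k^2\Big(1+\frac{2\kappa k^2}{5}\Big),\qquad
|K_{\rho\theta}|=\omega(1+[AB]_0)=\omega\Big(1+\frac{4\kappa k^2}{9}\Big).
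\end{eqnarray*}
In ${\rm Im}\,\psi/\Phi$ the tadpoles cancel. The term $\rho\theta/2$ multiplies the one-phonon amplitude of $\theta$ by
\begin{equation*}
1-\frac12\big(\omega^2[AC]_0+[BC]_1\big)=1-\kappa\Big(\frac{3\omega^2}{8}-\frac{k^2}{3}\Big).
\end{equation*}
The pole and residue of $K_{\rho\rho}/(K_{\rho\rho}K_{\theta\theta}-|K_{\rho\theta}|^2)$, together with the square of this factor, give
\begin{equation}
c^2=1+2\kappa,\qquad \gamma=\frac18-\frac{113\kappa}{360},\qquad z=\frac14-\frac{91\kappa}{144}.
\end{equation}
The first of these is Beliaev's result.

From $\Phi=\sqrt n\,(1-\kappa/6)$ with $\kappa\propto\sqrt n$, we have $(n^2/\Phi)\,d^2\Phi/dn^2=-1/4-\kappa/24$. The bracket in Eq.~(\ref{eft}) is therefore $(1-11\kappa/6)/8$. Exponentiating and multiplying by $n_{\rm BEC}(0)/n=1-\kappa/3$, we find the $x^4$ coefficient
\begin{equation}
\frac{\kappa}{240}\Big(1-\frac{11\kappa}{6}-5\kappa-\frac\kappa3\Big)+\frac{\kappa^2}{288}=\frac{y}{30}\Big(1-\frac{152}{3}y\Big),
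\end{equation}
in agreement with Eq.~(\ref{low}).

\end{document}
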